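# Short proofs of the parameterized intractability of Determinant Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsaka proved three hardness theorems for Determinant Maximization. The problem is W[1]-hard on arrowhead matrices, W[1]-hard when parameterized by rank, and, assuming the Parameterized Inapproximability Hypothesis (PIH), W[1]-hard to approximate within a factor $2^{-c\sqrt k}$. We give short, elementary proofs of all three. Our inapproximability proof does not use PIH, and it improves the factor to $2^{-o(k)}$.

## 1. Introduction

Given a rational positive semidefinite matrix $A$ and an integer $k$, Determinant Maximization (DetMax) asks for a principal submatrix attaining
$$\operatorname{maxdet}(A,k)=\max_{|S|=k}\det A_S .$$
The decision version asks whether this value is at least a given rational $\tau$. A matrix is an *arrowhead* if its nonzero entries lie in the first row, the first column and the diagonal.

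### Previous results

DetMax is NP-hard [KLQ95] and W[1]-hard with parameter $k$ [Kou06]. In polynomial time it can be approximated within a factor $e^{-k-o(k)}$ [Nik15], while a factor $2^{-ck}$ is NP-hard for some $c>0$ [Kou06, ÇM13].

The strongest parameterized hardness results I know of are the three main theorems of Ohsaka [Ohs22]:

1. On arrowhead matrices, DetMax is NP-hard, and W[1]-hard with parameter $k$ (his Theorem 3.1). Fampa and Lee [FL26] note that the matrices in this reduction are positive definite.
2. Finding $k$ pairwise orthogonal vectors among given rational vectors of equal norm is W[1]-hard with the dimension as parameter. Hence DetMax is W[1]-hard with the rank as parameter (Theorem 4.2 and Corollary 4.3).
3. Assuming PIH, there is $c>0$ such that approximating DetMax within $2^{-c\sqrt k}$ is W[1]-hard, even for matrices with unit diagonal (Theorem 5.1).

PIH [LRSZ20] is a parameterized analogue of the PCP theorem. It asserts that a constant-gap version of binary constraint satisfaction is W[1]-hard. The Exponential Time Hypothesis rules out FPT algorithms for this gap problem [GLRSW24], but to my knowledge its W[1]-hardness remains open. Recent accounts [FL25, FL26] rely on Ohsaka's results, and I know of no other proofs of them.

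### What is new

We prove the following.

**Theorem.**

**(a)** On positive definite arrowhead matrices, DetMax is NP-hard, and W[1]-hard with parameter $k$.

**(b)** Deciding whether a list of rational vectors of equal norm contains $k$ pairwise orthogonal vectors is W[1]-hard with the dimension as parameter. DetMax is W[1]-hard with the rank as parameter.

**(c)** Let $g:\mathbb N\to\mathbb N$ be computable with $g(k)=o(k)$. For matrices with unit diagonal, it is W[1]-hard with parameter $k$ to distinguish
$$\operatorname{maxdet}(A,k)=1\qquad\text{from}\qquad \operatorname{maxdet}(A,k)<2^{-g(k)}.$$
In particular, approximating DetMax within a factor $2^{-g(k)}$ is W[1]-hard.

Parts (a) and (b) are results 1 and 2. Part (c) is new. It is unconditional, and with $g(k)=\lceil c\sqrt k\rceil$ it gives result 3 for every rational $c>0$, hence for every $c>0$.

The proofs are simpler in the following ways.

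- **Inapproximability.** The proof in [Ohs22] uses PIH, a gap version of Grid Tiling, a gadget from [ÇM13], and two volume estimates that must be balanced against each other. We use a $\{0,\pm1\}$ encoding of Clique, take disjoint copies, and apply Fischer's inequality once.
- **Rank.** This needs no separate reduction. It is the same construction with a different choice of $n$ unit vectors.
- **Arrowheads.** The proof in [Ohs22] builds a matrix from exponentials and square roots and analyses it by calculus. It then approximates the entries numerically and applies a matrix perturbation theorem. We write down a rational matrix directly and check one congruence of polynomials.

Several ideas are borrowed. The grid encoding of Clique is due to Marx [Mar07]. From Ohsaka we keep the use of orthogonality to compare neighbouring cells, the use of rational points on the circle, and the idea of detecting a subset sum at the maximum of $(1-s)e^s$. Amplification by disjoint copies is a standard device.

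### Facts used

Besides the Schur complement, the proof of the Theorem uses three classical facts.

- **Clique.** Deciding whether a graph has a clique of size $h$ is W[1]-hard with parameter $h$ [DF95].
- **Sized Subset Sum.** Given integers $w_1,\dots,w_n,W$ in binary, deciding whether some $h$ of the $w_i$ sum to $W$ is W[1]-hard with parameter $h$ [DF95]. It is also NP-hard: append $m$ zeros to an $m$-element Subset Sum instance and take $h=m$.
- **Fischer's inequality** [HJ13, §7.8]. If $A$ is positive semidefinite and $S$ is partitioned into $S_1,\dots,S_p$, then $\det A_S\le\prod_j\det A_{S_j}$.

## 2. Rank and inapproximability

Let $A$ be positive semidefinite with unit diagonal, so that it is the Gram matrix of a list of unit vectors. Write $\alpha(A)$ for the largest number of pairwise orthogonal vectors in the list.

**Lemma 1.** Suppose every nonzero entry of $A$ has absolute value at least $\eta\in(0,1)$. Then $\operatorname{maxdet}(A,k)=1$ if $k\le\alpha(A)$, and otherwise
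$$\operatorname{maxdet}(A,k)\le(1-\eta^2)^{(k-\alpha(A))/2}.$$

*Proof.* From a $k$-set $S$, remove non-orthogonal pairs one at a time until none is left. Say $p$ pairs are removed. The remaining vectors are orthonormal, so they have Gram determinant $1$, and $k-2p\le\alpha(A)$. Each removed pair has Gram determinant at most $1-\eta^2$. Fischer's inequality gives $\det A_S\le(1-\eta^2)^p\le1$, which proves the upper bounds. If $k\le\alpha(A)$, an orthonormal $k$-set has determinant $1$. ∎

### The construction

Let $(G,h)$ be a Clique instance, where $G$ is a simple graph on $[n]$. We may assume that $h\ge3$ and that $G$ has an edge.

Fix distinct unit vectors $u_1,\dots,u_n\in\mathbb Q^d$ with nonnegative entries, to be chosen later. Put
$$a_x=(1,u_x),\qquad b_x=(1,-u_x).$$
Then
$$\langle a_x,a_y\rangle=\langle b_x,b_y\rangle\ge1,\qquad \langle a_x,b_y\rangle=1-\langle u_x,u_y\rangle\ge0, \tag{1}$$
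and $\langle a_x,b_y\rangle=0$ if and only if $x=y$.

A *cell* is a pair $(i,j)\in\mathbb Z_h^2$. A *tile* of this cell is a tuple $(i,j,x,y)$ with $x,y\in[n]$ such that
$$x=y\ \text{ if } i=j,\qquad\qquad xy\in E(G)\ \text{ if } i\ne j.$$
Every cell has at least one tile. For each cell, create two blocks $R_{i,j}$ and $C_{i,j}$ of $d+1$ coordinates each. The vector of the tile $(i,j,x,y)$ has
$$a_x\text{ in }R_{i,j},\qquad b_x\text{ in }R_{i,j+1},\qquad a_y\text{ in }C_{i,j},\qquad b_y\text{ in }C_{i+1,j},$$
and zeros elsewhere. It has dimension $2h^2(d+1)$ and squared norm $8$.

Let $A$ be the Gram matrix of the tile vectors divided by $8$. It is rational and positive semidefinite, with unit diagonal.

**Lemma 2.** We have $\alpha(A)\le h^2$, with equality if and only if $G$ has an $h$-clique.

*Proof.* By (1), each block contributes a nonnegative amount to each inner product, and two tiles of the same cell are never orthogonal. So $\alpha(A)\le h^2$, and an orthogonal family of size $h^2$ has one tile in each cell.

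Consider any choice of one tile $(i,j,x_{i,j},y_{i,j})$ per cell. The block $R_{i,j+1}$ is used by exactly two chosen tiles, those of the cells $(i,j)$ and $(i,j+1)$. Its contribution to their inner product vanishes exactly when $x_{i,j}=x_{i,j+1}$. Likewise, the contribution of $C_{i+1,j}$ vanishes exactly when $y_{i,j}=y_{i+1,j}$. So the chosen vectors are pairwise orthogonal if and only if $x_{i,j}=x_i$ depends only on $i$ and $y_{i,j}=y_j$ depends only on $j$.

In that case the diagonal cells give $x_i=y_i$, and the other cells give $x_ix_j\in E(G)$ for all $i\ne j$. So the $x_i$ form an $h$-clique. Conversely, an $h$-clique $(x_i)_{i\in\mathbb Z_h}$ gives the pairwise orthogonal tiles $(i,j,x_i,x_j)$. ∎

### Proof of (b)

Take $d=2$ and
$$u_x=\Bigl(\frac{x^2-1}{x^2+1},\ \frac{2x}{x^2+1}\Bigr),\qquad x\in[n].$$
These are distinct nonnegative rational unit vectors. The tile vectors are computable in polynomial time, have equal norms, and have dimension $6h^2$. By Lemma 2, they include $h^2$ pairwise orthogonal vectors exactly when $G$ has an $h$-clique. By Lemma 1, with any sufficiently small $\eta$, this holds exactly when $\operatorname{maxdet}(A,h^2)\ge1$. Finally, $\operatorname{rank}A\le6h^2$. ∎

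### Proof of (c)

Take $u_1,\dots,u_n$ to be the standard basis of $\mathbb Q^n$. The tile vectors are now integral, so every entry of $A$ is a multiple of $1/8$.

Let $t$ be the least positive integer with $g(th^2)\le t/100$. It exists because $g(k)=o(k)$, and it is computable from $h$. Let $A'$ be block diagonal with $t$ copies of $A$, and let $k=th^2$. The map $(G,h)\mapsto(A',k)$ runs in FPT time, and $k$ depends only on $h$.

Clearly $\alpha(A')=t\,\alpha(A)$. If $G$ has an $h$-clique, then $\alpha(A')=k$ and $\operatorname{maxdet}(A',k)=1$. Otherwise $\alpha(A')\le k-t$, and Lemma 1 with $\eta=1/8$ gives
$$\operatorname{maxdet}(A',k)\le(63/64)^{t/2}\le e^{-t/128}<2^{-t/100}\le2^{-g(k)}.\qquad∎$$

## 3. Arrowhead matrices: proof of (a)

Take an instance of Sized Subset Sum. We may assume $n\ge3$ and $1\le h\le n$. Put $x_i=hw_i-W$ and $x(T)=\sum_{i\in T}x_i$. The question becomes whether $x(T)=0$ for some $h$-set $T\subseteq[n]$.

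**The matrix.** Define integer polynomials in a variable $\varepsilon$ by
$$z_i=x_i\varepsilon+nx_i^2\varepsilon^2,\qquad r_i=1+2nx_i\varepsilon,\qquad q_i=1+2z_i+2z_i^2 .$$
They are chosen so that
$$r_i^2=1+4nz_i\qquad\text{and}\qquad q_i\equiv e^{2z_i}\pmod{\varepsilon^3},$$
where the congruence is one of formal power series. Let $A$ be the arrowhead matrix indexed by $\{0,1,\dots,n\}$ with
$$A_{00}=n+h,\qquad A_{0i}=A_{i0}=q_ir_i,\qquad A_{ii}=q_i^2\qquad(i\in[n]),$$
and let $k=h+1$.

**Its principal minors.** Let $T\subseteq[n]$ have size $h$, and put $s=\sum_{i\in T}z_i$. The Schur complement formula gives
$$\frac1n\det A_{T\cup\{0\}}=\frac1n\Bigl(n+h-\sum_{i\in T}r_i^2\Bigr)\prod_{i\in T}q_i^2=(1-4s)\prod_{i\in T}q_i^2 . \tag{2}$$
Modulo $\varepsilon^3$, this is
$$(1-4s)e^{4s}\equiv1-8s^2\equiv1-8\,x(T)^2\varepsilon^2. \tag{3}$$
For a $k$-set $S$ not containing $0$, we have
$$\det A_S=\prod_{i\in S}q_i^2\equiv1\pmod\varepsilon. \tag{4}$$

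**Choosing $\varepsilon$.** For a polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Put
$$L=n+\sum_{i=1}^n\|z_i\|,\qquad B=(5L^2)^{2k}.$$
The polynomials (2) and (4) are products of at most $2k$ factors of the form $q_i$ or $1-4s$. Each such factor has norm at most $5L^2$, so both polynomials have norm at most $B$.

Now substitute $\varepsilon=1/B$. The terms of (2) omitted in (3) have total absolute value at most $B\varepsilon^3=\varepsilon^2$, and (4) is at most $1+B\varepsilon=2$. Hence every $k$-set $S$ satisfies
$$
\begin{aligned}
\det A_S&\ge n(1-\varepsilon^2)&&\text{if }S=T\cup\{0\}\text{ and }x(T)=0,\\
\det A_S&\le n(1-7\varepsilon^2)&&\text{if }S=T\cup\{0\}\text{ and }x(T)\ne0,\\
\det A_S&\le2&&\text{if }0\notin S.
\end{aligned}
$$
Put $\tau=n(1-\varepsilon^2)$, which exceeds $2$. Then $\operatorname{maxdet}(A,k)\ge\tau$ if and only if some $h$-set $T$ has $x(T)=0$.

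**The instance is valid.** Each $q_i=(1+z_i)^2+z_i^2$ is positive. The Schur complement of the diagonal block $A_{[n]}$ is
$$n+h-\sum_{i=1}^nr_i^2=h-4n\sum_{i=1}^nz_i\ge1-4L^2\varepsilon>0 .$$
So $A$ is positive definite. Since $B$ has $O(k\log L)$ bits, the rational matrix $A$ and the threshold $\tau$ are computable exactly in polynomial time. As $k=h+1$, the reduction proves both NP-hardness and W[1]-hardness. ∎

This completes the proof of the Theorem.

## 4. A supplement: the optimal exponent under PIH

This section is not needed for the Theorem. It shows that, if one does assume PIH, the construction of Section 2 gives an exponent linear in $k$. This matches the algorithm of [Nik15] up to the constant in the exponent.

We use the bounded-degree form of PIH established in [LRSZ20]. Consider systems of binary constraints in which each variable occurs in at most three constraints, with the number of variables as parameter. Under PIH, there is $\delta>0$ such that it is W[1]-hard to distinguish satisfiable systems from systems in which every assignment violates at least a $\delta$ fraction of the constraints.

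**Proposition.** Under PIH, there is $c>0$ such that it is W[1]-hard to distinguish $\operatorname{maxdet}(A,k)=1$ from $\operatorname{maxdet}(A,k)\le2^{-ck}$, even for matrices with unit diagonal.

*Proof.* We may assume that every variable occurs in a constraint and that every constraint has a satisfying pair. Duplicate every constraint. This preserves the gap, and each variable now occurs between two and six times. Let $k$ be the resulting number of constraints, which is at most three times the number of variables.

The cells are now the constraints, and the tiles of a cell are its satisfying pairs. Arrange the occurrences of each variable in a cycle, and create one block per occurrence. A tile that gives the value $x$ to an occurrence puts $a_x$ in the block of that occurrence and $b_x$ in the block of the next one. Take the $u_x$ to be standard basis vectors. The tile vectors are again integral, with squared norm $8$. Let $A$ be their Gram matrix divided by $8$.

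A satisfying assignment gives $k$ pairwise orthogonal tiles, so $\operatorname{maxdet}(A,k)=1$.

Conversely, a largest orthogonal family has at most one tile per cell, so it misses $\mu=k-\alpha(A)$ cells. Call the variables of these cells *bad*. There are at most $2\mu$ bad variables, and they occur in at most $12\mu$ constraints. By (1), every other variable receives a single value all around its cycle. These values satisfy every constraint without a bad variable. In the no-case, therefore, $12\mu\ge\delta k$, and Lemma 1 gives $\operatorname{maxdet}(A,k)\le(63/64)^{\delta k/24}$. ∎

## References

- **[ÇM13]** A. Çivril and M. Magdon-Ismail. Exponential inapproximability of selecting a maximum volume sub-matrix. *Algorithmica* 65, 2013.
- **[DF95]** R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141, 1995.
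- **[FL25]** M. Fampa and J. Lee. Recent advances in maximum-entropy sampling. arXiv:2507.05066, 2025.
- **[FL26]** M. Fampa and J. Lee. Faster dynamic programming for tridiagonal maximum-entropy sampling. arXiv:2610.08466, 2026.
- **[GLRSW24]** V. Guruswami, B. Lin, X. Ren, Y. Sun and K. Wu. Parameterized Inapproximability Hypothesis under Exponential Time Hypothesis. *STOC*, 2024. arXiv:2311.16587.
- **[HJ13]** R. A. Horn and C. R. Johnson. *Matrix Analysis*, 2nd edition. Cambridge University Press, 2013.
- **[KLQ95]** C.-W. Ko, J. Lee and M. Queyranne. An exact algorithm for maximum entropy sampling. *Operations Research* 43, 1995.
- **[Kou06]** I. Koutis. Parameterized complexity and improved inapproximability for computing the largest $j$-simplex in a $V$-polytope. *Information Processing Letters* 100, 2006.
- **[LRSZ20]** D. Lokshtanov, M. S. Ramanujan, S. Saurabh and M. Zehavi. Parameterized complexity and approximability of Directed Odd Cycle Transversal. *SODA*, 2020. arXiv:1704.04249.
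- **[Mar07]** D. Marx. On the optimality of planar and geometric approximation schemes. *FOCS*, 2007.
- **[Nik15]** A. Nikolov. Randomized rounding for the largest simplex problem. *STOC*, 2015.
- **[Ohs22]** N. Ohsaka. On the parameterized intractability of determinant maximization. *ISAAC*, 2022; *Algorithmica* 86, 2024. arXiv:2209.12519.
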